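\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\one}{\mathbf{1}}

\title[The generalized Yao--Yao partition theorem]{A short elementary proof of the generalized Yao--Yao partition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Manta and Sober\'on: a finite absolutely continuous measure in $\R^d$ can be split evenly among $(t+1)2^{d-1}$ convex regions so that no hyperplane meets the interiors of more than all but $t$ of them. The only topological tool is the intermediate value theorem. The Yao--Yao theorem, which is the case $t=1$, is proved along the way. The argument applies to every finite measure that vanishes on hyperplanes.
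\end{abstract}

\maketitle

\section{Introduction}

A mass partition theorem asserts that a measure can be divided fairly using pieces of a prescribed kind; see \cite{RPS22} for a survey. Here the pieces are convex. By a \textit{convex partition} we mean a cover of $\R^d$ by finitely many closed convex sets, called regions, no two of which share an interior point. It is an \textit{equipartition} of a measure $\mu$ if $\mu$ takes the same value on all the regions. A hyperplane \textit{avoids} a region if it contains none of its interior points.

The starting point is the following result, which arose in the study of range searching \cite{YY85}.

\begin{theorem}[Yao and Yao 1985]\label{thm:yao}
Every finite absolutely continuous measure in $\R^d$ has a convex equipartition with $2^d$ regions in which each hyperplane avoids some region.
\end{theorem}

Yao and Yao worked with regular positive densities. They halve the measure by a hyperplane, project both halves onto it, and use the Borsuk--Ulam theorem to find a direction of projection for which two recursively defined centers agree. Lehec \cite{Leh09} replaced the Borsuk--Ulam theorem by the intermediate value theorem, at the price of a longer argument, and covered all finite measures that vanish on hyperplanes. Both proofs need to know that the center is unique and that it moves continuously with the measure.

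Rold\'an-Pensado and Sober\'on \cite{RPS14} studied what happens when more regions must be avoided.

\begin{problem}\label{problem}
Given $t$ and $d$, how many regions are needed for a convex equipartition of a measure in $\R^d$ in which each hyperplane avoids $t$ or more regions?
\end{problem}

They showed that $3\cdot 2^{d-1}$ regions suffice for $t=2$, and that $2t+2$ suffice in the plane. Both bounds are cases of the main result of Manta and Sober\'on \cite[Theorem 1.3]{MS21}.

\begin{theorem}[Manta and Sober\'on 2021]\label{thm:main}
Let $\mu$ be a finite measure in $\R^d$ that is absolutely continuous with respect to the Lebesgue measure, and let $t \ge 1$ be an integer. Then $\mu$ has a convex equipartition with $(t+1)2^{d-1}$ regions in which each hyperplane avoids $t$ or more regions.
\end{theorem}

The proof in \cite{MS21} takes the existence and uniqueness arguments of Yao and Yao as given and extends them to uneven partitions. It then shows that the uneven partitions of $\mu$, and of certain restrictions of $\mu$, share a \textit{frame} of $2^{d-1}$ prisms. Finally, it slices this frame $t$ times.

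In this note we prove Theorem \ref{thm:main} from scratch. We keep the plan of slicing a frame, but we build the frame one coordinate at a time and never move a cut once it is made. A single lemma produces both the frame and the slices. In that lemma the two halves of a cell have to agree only on a number, namely a fraction of mass, and one real parameter is enough to arrange this. As a result we need no centers, no projected measures, no uniqueness statement, and no approximation by positive densities.

The closest earlier argument for the existence part is Lehec's. The use of the intermediate value theorem, and the description of each cut as a graph over the preceding coordinates, come from \cite{Leh09}. Our Lemma \ref{lem:sign} is a version of the half-space property of Yao--Yao partitions and is related to Lehec's comparison of two partitions \cite[Proposition 4 and Lemma 9]{Leh09}. Equalizing first inside two halves and then between them is also a familiar pattern in fair partition problems; see, for instance, \cite{AAK18}. What we add is a linear space of piecewise affine functions that contains both the cuts and the equations of all hyperplanes, together with the short proof of Lemma \ref{lem:cut} that this space allows.

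\subsection{Structure of the paper}

Section \ref{sect:tools} defines this space of functions, proves its two properties, and constructs the frame. Section \ref{sect:proof} deduces Theorem \ref{thm:main}, and Section \ref{sect:remarks} contains some comments.

\section{Tools and notation}\label{sect:tools}

From now on, a \textit{measure} is a finite Borel measure in $\R^d$ that vanishes on every hyperplane. This includes the measures in Theorem \ref{thm:main}. For $0 \le k \le d$, let $\Aff_k$ be the space of affine functions on $\R^d$ that depend only on the coordinates $x_1, \ldots, x_k$. In particular, $\Aff_0$ consists of the constants. A function \textit{changes sign} on a set if it takes both a positive and a negative value there.

\begin{definition}
The \textit{tree} of depth $0$ has one \textit{cell}, $\R^d$, which is also its only \textit{leaf}. A tree of depth $k$, for $1 \le k \le d$, arises from a tree of depth $k-1$ as follows. For each leaf $C$ we choose a function $h_C \in \Aff_k$ that changes sign on $C$, and we add the two cells
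\[
C^+ = C \cap \{h_C > 0\}, \qquad C^- = C \cap \{h_C < 0\}.
\]
The added cells are the leaves of the new tree.
\end{definition}

Cells are non-empty open convex polyhedra, and any two are nested or disjoint. A tree of depth $k$ has $2^k$ leaves, which cover $\R^d$ up to finitely many hyperplanes. Given a tree and one of its cells $C$, we set
\begin{align*}
W(C) &= \operatorname{span}\{h_D \one_D : D \subseteq C \text{ is a cell but not a leaf}\}, \\
V &= \{c + w : c \in \R,\ w \in W(\R^d)\},
\end{align*}
where $\one_D$ is the indicator function of $D$. We regard the elements of these vector spaces as functions on the union of the leaves. If the depth is $k$, then on each leaf each of them agrees with an element of $\Aff_k$.

The first property of these spaces concerns signs.

\begin{lemma}\label{lem:sign}
If $w \in W(C)$, then $w \ge 0$ on some leaf in $C$ and $w \le 0$ on some leaf in $C$. Consequently, no function in $V$ changes sign on every leaf.
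\end{lemma}

\begin{proof}
Write $w = \sum a_D h_D \one_D$. Walk down from $C$ to a leaf, always passing from the current cell $D$ to a half $D^{\pm}$ on which $a_D h_D \ge 0$. On the leaf we reach, the terms of the visited cells are non-negative and all other terms vanish, so $w \ge 0$ there. The same argument for $-w$ gives a leaf on which $w \le 0$. For $c + w \in V$, use the first leaf if $c \ge 0$ and the second if $c < 0$.
\end{proof}

The second property is that the graph of one function in $V$ can cut all the leaves in a given ratio.

\begin{lemma}\label{lem:cut}
Consider a tree of depth $k<d$, a measure $\nu$ that is positive on every leaf, and a number $0<\alpha<1$. There is $f \in V$ such that
\[
\nu(L \cap \{x_{k+1} < f\}) = \alpha\, \nu(L) \qquad \text{for every leaf } L.
\]
\end{lemma}

\begin{proof}
Write $\Phi_L(f) = \nu(L \cap \{x_{k+1}<f\})/\nu(L)$. Clearly $\Phi_L(f) \le \Phi_L(f')$ if $f \le f'$ on $L$. Since hyperplanes have measure zero, dominated convergence gives the following.
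\begin{itemize}
\item[(a)] $\Phi_L$ is continuous on $\Aff_k$.
\item[(b)] If $g, h \in \Aff_k$ and $h>0$ on $L$, then $\Phi_L(g+ah)$ tends to $0$ as $a \to -\infty$ and to $1$ as $a \to \infty$.
\end{itemize}
Call a cell $C$ \textit{balanced} if for each $g \in \Aff_k$ we can choose $w_g \in W(C)$ so that $\Phi_L(g+w_g)$ has the same value for all leaves $L \subseteq C$. Denote this value by $\varphi_C(g)$.

\smallskip
\textit{If $C$ is balanced, then {\upshape (a)} and {\upshape (b)} hold with $\varphi_C$ and $C$ in place of $\Phi_L$ and $L$.} Indeed, let $u \in W(C)$. By Lemma \ref{lem:sign} we have $w_g \ge u$ on some leaf in $C$ and $w_g \le u$ on some leaf in $C$. Hence
\begin{equation}\label{eq:squeeze}
\min_{L \subseteq C} \Phi_L(g+u) \ \le\ \varphi_C(g) \ \le\ \max_{L \subseteq C} \Phi_L(g+u).
\end{equation}
If we take $u = w_{g_0}$ and let $g \to g_0$, both bounds tend to $\varphi_C(g_0)$, which proves (a). Taking $u=0$ proves (b).

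\smallskip
\textit{Every cell is balanced.} Leaves are trivially balanced, so by induction it suffices to treat a cell $C$ whose halves $C^+$ and $C^-$ are balanced. Let $g \in \Aff_k$. Since $h_C$ is positive on $C^+$ and negative on $C^-$, the continuous function
\[
a \longmapsto \varphi_{C^+}(g + a h_C) - \varphi_{C^-}(g + a h_C)
\]
tends to $-1$ as $a \to -\infty$ and to $1$ as $a \to \infty$. Let $a$ be one of its zeros, and let $w^{\pm} \in W(C^{\pm})$ be the functions chosen for $g + a h_C$ in $C^{\pm}$. Put $w_g = a h_C \one_C + w^+ + w^- \in W(C)$. On $C^{\pm}$ we have $g + w_g = g + ah_C + w^{\pm}$, so $\Phi_L(g+w_g)$ is the same for all leaves $L \subseteq C$.

\smallskip
In particular, $\R^d$ is balanced. By (a), and by (b) with $g=0$ and $h=1$, there is a constant $c$ with $\varphi_{\R^d}(c) = \alpha$. We take $f = c + w_c$.
\end{proof}

We can now build the frame. Each new cut puts one more coordinate function into $V$.

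\begin{lemma}\label{lem:frame}
Let $\mu$ be a non-zero measure and $0 \le k \le d$. There is a tree of depth $k$ whose leaves have equal $\mu$-measure and for which $\Aff_k \subseteq V$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Given such a tree of depth $k<d$, let $f \in V$ be the function from Lemma \ref{lem:cut} for $\nu = \mu$ and $\alpha = 1/2$. For each leaf $L$, let $h_L \in \Aff_{k+1}$ agree with $x_{k+1} - f$ on $L$. Then $L^+$ and $L^-$ both have measure $\mu(L)/2 > 0$, so we get a tree of depth $k+1$ with leaves of equal measure. Its space $V$ contains the previous one, restricted to the new leaves. Therefore it contains $\Aff_k$ and also
\[
x_{k+1} = f + \sum_L h_L \one_L. \qedhere
\]
\end{proof}

For $k=d$, Lemmas \ref{lem:sign} and \ref{lem:frame} already prove Theorem \ref{thm:yao}, because the equation of a hyperplane changes sign on every open set that the hyperplane meets. For Theorem \ref{thm:main} we stop at $k=d-1$.

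\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We prove the following more precise statement. It implies Theorem \ref{thm:main}, since a hyperplane then avoids a region in at least $t$ of the $t+1$ layers.

\begin{theorem}\label{thm:layers}
Let $t \ge 1$ be an integer. Every measure $\mu$ in $\R^d$ has a convex equipartition made of $t+1$ layers, each with $2^{d-1}$ regions, such that no hyperplane meets the interiors of all the regions in two different layers.
\end{theorem}

\begin{proof}
We may assume that $\mu \neq 0$, as the partition obtained for any other measure also serves the zero measure. Take the tree of depth $d-1$ given by Lemma \ref{lem:frame}, and let $B_0$ be the union of its leaves. For $j=1, \ldots, t$ in turn, apply Lemma \ref{lem:cut} to the restriction of $\mu$ to $B_{j-1}$, with $\alpha = 1/(t+2-j)$. This gives $f_j \in V$, and we set
\[
A_j = B_{j-1} \cap \{x_d < f_j\}, \qquad B_j = B_{j-1} \cap \{x_d > f_j\}.
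\]
By induction on $j$, every leaf $L$ satisfies
\[
\mu(A_j \cap L) = \frac{1}{t+1}\,\mu(L), \qquad \mu(B_j \cap L) = \frac{t+1-j}{t+1}\,\mu(L) > 0,
\]
so the lemma does apply at each step. Finally, put $A_{t+1} = B_t$.

Each $f_j$ is affine on each leaf, so the $(t+1)2^{d-1}$ sets $A_j \cap L$ are open convex polyhedra. They are pairwise disjoint, have equal positive measure, and cover $\R^d$ up to finitely many hyperplanes. Their closures therefore form a convex equipartition of $\mu$, and the sets $A_j \cap L$ are the interiors of its regions. The $j$-th layer consists of the regions that come from $A_j$.

Suppose that for some $i<j$ a hyperplane meets $A_i \cap L$ and $A_j \cap L$ for every leaf $L$. Write its equation as $\ell = 0$, where $\ell = s x_d - g$ with $s \ge 0$ and $g \in \Aff_{d-1} \subseteq V$, and consider
\[
v = s f_i - g = \ell + s(f_i - x_d) \in V.
\]
We have $v \ge \ell$ on $A_i$, and $v \le \ell$ on $A_j \subseteq B_i$. For every leaf $L$, the function $\ell$ changes sign on each of the open sets $A_i \cap L$ and $A_j \cap L$. Hence $v$ is positive somewhere in the first and negative somewhere in the second. Thus $v$ changes sign on every leaf, contrary to Lemma \ref{lem:sign}.
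\end{proof}

\section{Additional remarks}\label{sect:remarks}

Equal masses play no special role. In Lemma \ref{lem:cut} we may prescribe a different ratio $\alpha_L \in (0,1)$ for each leaf: choose $p_L > 0$ with $\alpha_L^{p_L} = 1/2$, and run the proof with $\alpha = 1/2$ and with $\Phi_L^{p_L}$ in place of $\Phi_L$. Monotonicity, (a), and (b) are unaffected. Using these ratios in Lemma \ref{lem:frame} and Theorem \ref{thm:layers}, we can give the $(t+1)2^{d-1}$ regions any positive masses that add up to $\mu(\R^d)$. For $t=1,2$ this was observed in \cite{RPS14}.

Our argument does not improve the known bounds for Problem \ref{problem}. For fixed $d$, Theorem \ref{thm:main} is not sharp once $t$ is large and $d \ge 2$, since $(1+o(1))t$ regions suffice \cite{RPS14}. For $t=1$, the same paper gives an exponential lower bound, which leaves the following question.

\begin{problem}
Is there a constant $c<2$ such that, for all large $d$, the $2^d$ regions in Theorem \ref{thm:yao} can be replaced by at most $c^d$ regions?
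\end{problem}

\end{document}
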